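# A short proof that the discrete JKO scheme converges to the follow-the-leader model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponi, Di Francesco and Radici recently proved that the minimizing-movement scheme for a discrete transport distance with degenerate mobility converges to the follow-the-leader system. Their proof rests on a regularity theory for the geodesics of this distance. We give a short, self-contained proof that uses neither geodesics nor first variations: we compare each step with an exact solution and complete a square. The proof does not require the velocity function to be monotone, and it gives uniform convergence of the velocities.

## 1. Introduction

### The theorem

Fix an integer $N\ge1$ and a number $R>0$. Put $\ell=1/(NR)$ and
$$
\mathcal K=\{x=(x_0,\dots,x_N)\in\mathbb R^{N+1}: x_{i+1}-x_i\ge \ell\ \text{ for } 0\le i<N\}.
$$
The discrete densities on $\mathcal K$ are $R_i(x)=1/(N(x_{i+1}-x_i))$ for $i<N$, and $R_N(x)=0$. We assume:

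* **(H1)** $\theta:[0,R]\to[0,\infty)$ is Lipschitz and $\theta(R)=0$.
* **(H2)** $V\in C^1(\mathbb R)$, $V'<0$, and $V(z)\ge -c(1+|z|^s)$ for some $c\ge0$ and $s\in(0,2)$.

Throughout, $\xi^2/0$ means $0$ if $\xi=0$ and $+\infty$ otherwise. Sums over $i$ run from $0$ to $N$. For $p,y\in\mathcal K$ define $d_\theta(p,y)\in[0,\infty]$ by
$$
d_\theta(p,y)^2=\inf\left\{\frac1{N+1}\int_0^1\sum_i\frac{\dot w_i^2}{\theta(R_i(w))}\,dt:\ w\in W^{1,2}((0,1);\mathcal K),\ w(0)=p,\ w(1)=y\right\}.
$$
Let $E(y)=\sum_iV(y_i)$. Given $x^0\in\mathcal K$ and $\tau>0$, the minimizing-movement scheme, or JKO scheme after [7], is
$$
x_\tau^0=x^0,\qquad x_\tau^{k+1}\in\operatorname*{argmin}_{y\in\mathcal K}\left\{\frac{d_\theta(x_\tau^k,y)^2}{2\tau}+\frac{E(y)}{N+1}\right\}.\tag{1}
$$
Let $x_\tau:[0,\infty)\to\mathcal K$ be the piecewise affine interpolation with $x_\tau(k\tau)=x_\tau^k$.

**Theorem.** *Assume (H1) and (H2), and let $x^0\in\mathcal K$. The follow-the-leader system*
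$$
\dot x_i=-\theta(R_i(x))\,V'(x_i)\quad(0\le i\le N),\qquad x(0)=x^0,\tag{2}
$$
*has a unique solution $x\in C^1([0,\infty);\mathcal K)$. Minimizers in (1) exist. For every choice of minimizers and every $T>0$,*
$$
\|x_\tau-x\|_{C^0([0,T])}+\|\dot x_\tau-\dot x\|_{L^\infty(0,T)}\longrightarrow0\qquad\text{as }\tau\to0^+.\tag{3}
$$
*If $V'$ is also locally Lipschitz, the left side of (3) is $O(\tau)$.*

### Previous work

Di Francesco [3] interpreted the follow-the-leader system as a gradient flow for a non-flat metric. Fagioli and Tse [6] gave an energy–dissipation formulation for particle systems of this type. Di Marino, Portinale and Radici [5] introduced $d_\theta$, proved that the steps (1) exist, and studied the limit $N\to\infty$ at fixed $\tau$.

The limit $\tau\to0^+$ is the main theorem of Caponi, Di Francesco and Radici [2, Theorem 1.1]. Besides (H1) and (H2), they assume that $\theta$ is $C^1$, nonincreasing, and positive on $[0,R)$. They prove that $x_\tau\to x$ uniformly and $\dot x_\tau\to\dot x$ weakly\* in $L^\infty$ on bounded intervals. The theorem above therefore contains theirs, including the case $x^0\in\partial\mathcal K$.

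To my knowledge, the proof in [2] is the only previous one. Its difficulty is that the action is singular on $\partial\mathcal K$, which obstructs the use of Euler–Lagrange equations. It proceeds as follows:

1. It derives measure-valued Euler–Lagrange relations for geodesics.
2. It proves that geodesics are $C^1$, by BV arguments and induction over the particles.
3. It proves a sign-monotonicity principle and uses a second induction to show that the geodesic of a JKO step leaves $\partial\mathcal K$ at once.
4. A third induction gives the estimates for an approximate implicit Euler equation. Compactness and uniqueness then yield convergence.

### What is new

The main contribution is a proof that needs none of these four steps. It uses minimality once per time step, against one competitor: the exact solution issued from $x_\tau^k$. The comparison is made through the algebraic identity (5) below, which remains valid on $\partial\mathcal K$.

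This argument never differentiates $\theta$, and it removes the assumptions that $\theta$ is $C^1$, monotone, and positive on $[0,R)$. The uniform convergence of velocities and the rate are not stated in [2], although under the hypotheses there they could also be deduced from [2, Lemma 4.3]. The results of [2] on geodesics are of independent interest, and we neither use nor reprove them.

Several ingredients are borrowed. Identity (5) is the computation behind De Giorgi's energy–dissipation principle, and Lemma 1 is a form of the usual a priori estimate for minimizing movements; see [1, 6]. The invariance of $\mathcal K$ in Lemma 2 is the discrete maximum principle of [4, 6]. The change of variables in Lemma 3 comes from the uniqueness proof in [2]. Gradient-flow trajectories also serve as competitors in the flow-interchange method [8], where an auxiliary flow is started at the new minimizer. All that we need is proved below from textbook facts.

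## 2. An identity and three elementary lemmas

Extend the coefficients $\theta(R_i(x))$ to all $x\in\mathbb R^{N+1}$ by setting
$$
m_i(x)=\theta\left(\frac1{N\max\{x_{i+1}-x_i,\ell\}}\right)\quad(i<N),\qquad m_N(x)=\theta(0).
$$
These functions are Lipschitz, and $0\le m_i\le M$ for some $M>0$. Define the continuous functions
$$
F_i(x)=-m_i(x)V'(x_i)\ge0,\qquad G(x)=\sum_i m_i(x)V'(x_i)^2\ge0.
$$
A *path* on $[a,b]$ is a curve $w\in W^{1,2}((a,b);\mathcal K)$. A *solution* is a $\mathcal K$-valued $C^1$ curve $v$ with $\dot v=F(v)$. The *action* and the *cost* of a path are
$$
A(w)=\int_a^b\sum_i\frac{\dot w_i^2}{m_i(w)}\,dt,\qquad J(w)=A(w)+2E(w(b))-2E(w(a)).
$$
The cost is additive under concatenation. Rescaling time shows that, on any interval of length $\tau$,
$$
\inf\{J(w): w\text{ is a path from }p\text{ to }y\}=\frac{N+1}{\tau}\,d_\theta(p,y)^2+2E(y)-2E(p).\tag{4}
$$
So (1) says exactly that $y=x_\tau^{k+1}$ minimizes (4) for $p=x_\tau^k$.

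Now complete the square:
$$
\frac{\dot w_i^2}{m_i(w)}+2V'(w_i)\dot w_i=\frac{(\dot w_i-F_i(w))^2}{m_i(w)}-m_i(w)V'(w_i)^2.
$$
This holds also where $m_i(w)=0$. There $F_i(w)=0$, so both sides are $0$ if $\dot w_i=0$ and $+\infty$ otherwise. Summing and integrating gives, for every path,
$$
\boxed{\,J(w)=\int_a^b\sum_i\frac{(\dot w_i-F_i(w))^2}{m_i(w)}\,dt-\int_a^bG(w)\,dt.\,}\tag{5}
$$
In particular, every solution $v$ satisfies $J(v)=-\int_a^bG(v)\,dt\le0$.

**Lemma 1 (paths of small cost move little).** *For each $L>0$ there is $C_L$ with the following property. If $w$ is a path on $[a,b]$ with $|w(a)|\le L$ and $J(w)\le b-a\le L$, then*
$$
A(w)\le C_L\qquad\text{and}\qquad\max_{[a,b]}|w-w(a)|\le C_L\sqrt{b-a}.
$$

*Proof.* Let $r=\max|w-w(a)|$. By Cauchy–Schwarz and $m_i\le M$,
$$
r^2\le M(b-a)A(w).\tag{6}
$$
Since $|w(b)|\le L+r$, (H2) gives
$$
A(w)\le L+2E(w(a))-2E(w(b))\le C(1+r^s),
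$$
where $C$ depends on $L$ but not on $w$. Thus $r^2\le MLC(1+r^s)$, which bounds $r$ because $s<2$. Hence $A(w)$ is bounded, and (6) finishes the proof. ∎

**Lemma 2 (existence of solutions).** *For every $p\in\mathcal K$ there is a solution $v$ on $[0,\infty)$ with $v(0)=p$.*

*Proof.* Peano's theorem gives a $C^1$ curve $v:[0,t_*)\to\mathbb R^{N+1}$ with $\dot v=F(v)$ and $v(0)=p$ that cannot be continued further. Whenever a gap $v_{i+1}-v_i$ is less than $\ell$, we have $m_i(v)=\theta(R)=0$, so the gap has derivative $F_{i+1}(v)\ge0$. No gap can therefore fall below $\ell$, and $v$ stays in $\mathcal K$.

Suppose $t_*<\infty$. Since $J(v|_{[0,t]})\le0$ for all $t<t_*$, Lemma 1 bounds $v$, and hence $\dot v$, on $[0,t_*)$. Then $v$ has a limit at $t_*$ and can be continued, a contradiction. ∎

**Lemma 3 (stability).** *For each $L>0$ there is $C_L$ with the following property. Let $w$ be a path and $v$ a solution on $[a,b]$, with $w(a)=v(a)$, $b-a\le L$ and $|w|,|v|\le L$. Then*
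$$
\max_{[a,b]}|w-v|\le C_L\int_a^b|\dot w-F(w)|\,dt.
$$

*Proof.* Let $H$ be a primitive of $-1/V'$. On $[-L,L]$, the derivative $H'$ lies between two positive constants. Since $H'(y_i)F_i(y)=m_i(y)$ for all $y$, we have almost everywhere
$$
\frac{d}{dt}\bigl(H(w_i)-H(v_i)\bigr)=H'(w_i)\bigl(\dot w_i-F_i(w)\bigr)+m_i(w)-m_i(v).
$$
Integrate, and use the bounds on $H'$ and the Lipschitz continuity of the $m_i$. This gives
$$
|w(t)-v(t)|\le C\int_a^b|\dot w-F(w)|\,d\sigma+C\int_a^t|w-v|\,d\sigma.
$$
Gronwall's inequality concludes the proof. ∎

By Lemmas 2 and 3, the system (2) has a unique solution $x\in C^1([0,\infty);\mathcal K)$.

## 3. Proof of convergence

Take any sequence satisfying (1); its existence is checked in Section 4. Fix $T>0$ and let $0<\tau\le1$. Put $n=\lceil T/\tau\rceil$, so that $T\le n\tau\le T+1$, and let $I_k=[k\tau,(k+1)\tau]$ for $0\le k<n$. Constants $C$ below may change from line to line. They do not depend on $\tau$, on $k$, or on the choice of minimizers and paths.

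**Step 1. Compare with the exact solution.** By Lemma 2 there is a solution $v^k$ on $I_k$ starting at $x_\tau^k$. Since $x_\tau^{k+1}$ minimizes (4) for $p=x_\tau^k$, the value of (4) at $y=x_\tau^{k+1}$ is at most $J(v^k)$. Hence there is a path $u^k$ on $I_k$ from $x_\tau^k$ to $x_\tau^{k+1}$ with
$$
J(u^k)\le J(v^k)+\tau^3\le\tau.\tag{7}
$$
Let $u$ be the concatenation of $u^0,\dots,u^{n-1}$.

**Step 2. Localize.** We have $u(0)=x^0$ and $J(u)\le n\tau\le T+1$. Lemma 1 gives $|u|\le C$ on $[0,n\tau]$, and in particular $|x_\tau^k|\le C$. Apply Lemma 1 again, now to $u^k$ and to $v^k$. Both start at $x_\tau^k$, so
$$
\max_{I_k}|u-v^k|\le C\sqrt\tau.\tag{8}
$$
Thus $u$, all the $v^k$, and $x|_{[0,T+1]}$ take values in a closed ball independent of $\tau$. Let $\omega$ be a nondecreasing modulus of continuity for both $F$ and $G$ on this ball.

**Step 3. The path $u$ almost solves the equation.** Insert (5) into the first inequality of (7) and use $m_i\le M$:
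$$
\frac1M\int_{I_k}|\dot u-F(u)|^2\,dt\le\int_{I_k}\bigl(G(u)-G(v^k)\bigr)\,dt+\tau^3.
$$
Set $e_k=\frac1\tau\int_{I_k}|\dot u-F(u)|\,dt$. By Cauchy–Schwarz,
$$
e_k^2\le M\,\omega\Bigl(\max_{I_k}|u-v^k|\Bigr)+M\tau^2.\tag{9}
$$
By (8) and (9), the number $\varepsilon_\tau=\max_{0\le k<n}e_k$ tends to $0$ as $\tau\to0^+$.

**Step 4. Conclude.** Lemma 3 on $[0,n\tau]$ gives $|u-x|\le C\varepsilon_\tau$. Since $x$ is Lipschitz on $[0,T+1]$, it follows that
$$
|u(\sigma)-x(t)|\le C(\varepsilon_\tau+\tau)\qquad\text{for }\sigma,t\in I_k.
$$
The curves $x_\tau$ and $u$ agree at both ends of $I_k$. So for $t$ in the interior of $I_k$,
$$
\dot x_\tau(t)-\dot x(t)=\frac1\tau\int_{I_k}\bigl(\dot u-F(u)\bigr)\,d\sigma+\frac1\tau\int_{I_k}\bigl(F(u(\sigma))-F(x(t))\bigr)\,d\sigma.
$$
Therefore
$$
\|\dot x_\tau-\dot x\|_{L^\infty(0,T)}\le\varepsilon_\tau+\omega\bigl(C(\varepsilon_\tau+\tau)\bigr)\longrightarrow0.\tag{10}
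$$
Since $x_\tau(0)=x(0)$, we also have $\|x_\tau-x\|_{C^0([0,T])}\le T\|\dot x_\tau-\dot x\|_{L^\infty(0,T)}$. This proves (3).

**The rate.** If $V'$ is locally Lipschitz, so are $F$ and $G$, and we may take $\omega(r)=Cr$. Lemma 3 on $I_k$ gives $\max_{I_k}|u-v^k|\le C\tau e_k$. Then (9) yields $e_k^2\le C\tau e_k+M\tau^2$, so $e_k\le C\tau$. The right side of (10) is therefore at most $C\tau$. ∎

## 4. Existence of the minimizers

Under the hypotheses of [2] this is known from [5]. For completeness we give the standard argument by the direct method.

Fix $p\in\mathcal K$ and $\tau>0$. Let $(w^j)$ be a minimizing sequence for $J$ among paths on $[0,\tau]$ starting at $p$. The constant path has cost $0$, so we may assume $J(w^j)\le0$. By Lemma 1 and $m_i\le M$, the sequence is bounded in $W^{1,2}$. A subsequence converges uniformly, and weakly in $W^{1,2}$, to a curve $w$. This is a path starting at $p$, because $\mathcal K$ is closed.

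For each $\delta>0$, the functions $\dot w_i^j/\sqrt{m_i(w^j)+\delta}$ converge weakly in $L^2$ to $\dot w_i/\sqrt{m_i(w)+\delta}$. Hence
$$
\int_0^\tau\sum_i\frac{\dot w_i^2}{m_i(w)+\delta}\,dt\le\liminf_{j\to\infty}A(w^j).
$$
Monotone convergence as $\delta\downarrow0$ gives $A(w)\le\liminf_jA(w^j)$. Since $E$ is continuous, $w$ minimizes $J$. Thus $y=w(\tau)$ minimizes (4), and every step of (1) has a minimizer. This completes the proof of the theorem. ∎
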